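\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\sn}{\operatorname{sn}}
\allowdisplaybreaks

\title{On the B\"acklund Transformations of the Discrete Krichever--Novikov Equation and Their Factorization into Adler--Bobenko--Suris Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levi, Petrera, Scimiterna and Yamilov showed that the Adler--Bobenko--Suris (ABS) equations act as B\"acklund transformations of Yamilov's discrete Krichever--Novikov (YdKN) equation. We prove the converse, for analytic transformations of any order. An autonomous transformation of order $k$ of an elliptic YdKN equation is, up to M\"obius maps, a chain of at most $k$ equations (Q4). For the equations associated with (H1)--(H3) and (Q1)--(Q3) it is, up to the Miura map, a chain of Darboux transformations of the Volterra equation. We also factorize the transformations with an arbitrary dependence on $n$ and $t$, and we decide which pairs of YdKN equations are connected by one. In particular, no B\"acklund transformation connects an elliptic YdKN equation with the Volterra equation.
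\end{abstract}

\section{Introduction}

B\"acklund transformations are usually found from an ansatz, either for the relation between two solutions or for a Darboux matrix. An ansatz cannot show that nothing has been missed. A transformation might involve many lattice points, be transcendental, or have no visible link with the Lax pair.

Among the Volterra-type equations classified by Yamilov \cite{y83,y06}, a central place belongs to the discrete Krichever--Novikov equation (YdKN equation). Levi, Petrera, Scimiterna and Yamilov \cite[Proposition~2]{lpsy} proved that each equation of the Adler--Bobenko--Suris (ABS) list \cite{abs} is a B\"acklund transformation of a YdKN equation. They obtained the same for the equations of Tongas, Tsoubelis and Xenitidis (TTX) \cite{ttx}, and suggested that these exhaust the transformations defined on an elementary square \cite[Section~4.4]{lpsy}. The correspondence was later extended to the Viallet and Boll equations \cite{xen,ly,gsl}.

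Less is known in the opposite direction. The general YdKN equation admits no explicit substitution into the Volterra equation \cite{y06}. For the continuous Krichever--Novikov equation, Igonin and Manno \cite{ig,im} proved that the elliptic curve is invariant under B\"acklund transformations, which is a necessary condition for their existence. We know of no description of all the transformations of the YdKN equation, even in order one.

Our aim is to give this description in every order, without assuming that the transformation is algebraic or acts on a Lax pair. Theorem~\ref{t1} treats transformations with any dependence on $n$ and $t$. Theorem~\ref{t2} shows that the autonomous ones are chains of ABS equations, and in the elliptic case it bounds the length of the chain by the order. Corollary~\ref{cor} then confirms the suggestion of \cite{lpsy} for the elliptic YdKN equation.

Two known ideas are used. Recursion operators of elliptic models behave as functions on the spectral curve \cite{ds,mw}. Rational gauge transformations can be factorized by removing one singularity at a time, as in the theory of loop groups \cite{tu} and of Hecke modifications \cite{loz}. The main new step is to prove that every B\"acklund transformation comes from a rational gauge transformation.

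Section~\ref{s2} recalls the YdKN equation and its spectral problems. In Section~\ref{s3} we factorize their gauge transformations. Section~\ref{s4} contains the main theorems and their proofs, and Section~\ref{s5} some final comments.

\section{A short review of the YdKN equation}\label{s2}

Let $r(x,y)\ne0$ be a symmetric polynomial of degree at most two in each variable. The YdKN equation is
\begin{gather}\label{ydkn}
\dot u_n=f(u_{n+1},u_n,u_{n-1}),\qquad f(x,w,y)=\frac{r(w,x)}{x-y}-\frac12\partial_xr(w,x).
\end{gather}
One has $f_x=-r(w,y)/(x-y)^2$ and $f_y=r(w,x)/(x-y)^2$. The expression $q(x)/(x-y)-q'(x)/2$ is a M\"obius invariant of a quadratic vector field $q\partial_x$ and two points. Hence M\"obius changes of $u$ preserve the class \eqref{ydkn}. They act on $r\,\partial_x\partial_y$ and $\Delta\,\partial_x^2$ as on tensors, where $\Delta(x)=r_y^2-2rr_{yy}$ is the discriminant. We call the equation \emph{elliptic} if $\Delta$ has four distinct roots on $\mathbb P^1$, and \emph{degenerate} otherwise.

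In the degenerate case the curve $r=0$ in $\mathbb P^1\times\mathbb P^1$ is singular. If it has a singular point on the diagonal, we move this point to $(\infty,\infty)$ and get total degree $\deg r\le2$. This covers the equations associated with (H1)--(H3) and (Q1)--(Q3). Otherwise we move a singular point to $(0,\infty)$ and rescale, so that $r=ax^2y^2+bxy+a$. The substitution $u_n\to1/u_n$ for odd $n$ then gives again $\deg r\le2$. When $\deg r\le2$ the Miura map \cite{y06,lpsy}
\begin{gather}\label{miura}
U_n=-\frac{r(u_{n-2},u_{n-1})}{(u_n-u_{n-2})(u_{n-1}-u_{n-3})}
\end{gather}
leads to the Volterra equation
\begin{gather}
\dot U_n=U_n(U_{n+1}-U_{n-1}).\tag{V}
\end{gather}
We count (V) itself among the degenerate equations, with $U=u$.

In the elliptic case a M\"obius change $u\to U$ gives $\Delta=4\nu^2(x^4-(\kappa+1/\kappa)x^2+1)$. Put $S(\mu)=\sqrt\kappa\,\sn(\mu;\kappa)$. Let $E$ be the period torus of $S$ and $\Gamma\subset E$ the group of half-periods. Then $S(\mu+\gamma)=\sigma_\gamma(S(\mu))$, where $\sigma_\gamma$, $\gamma\in\Gamma$, are the four maps $x\mapsto\pm x^{\pm1}$. The curve $r=0$ has the classical parametrization $x=S(\eta)$, $y=S(\eta\pm\alpha)$ with $\alpha\notin\Gamma$, and $r=\nu r_\alpha$, where (see \cite{abs,ahn})
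\[
r_\alpha(x,y)=\frac{x^2+y^2-2\sn'(\alpha)xy-S(\alpha)^2(1+x^2y^2)}{S(\alpha)}.
\]
Writing $f_\alpha$ for the function $f$ built from $r_\alpha$, we obtain
\begin{gather}
\dot U_n=\nu f_\alpha(U_{n+1},U_n,U_{n-1}).\tag{E}
\end{gather}
Note that
\begin{gather}\label{half}
r_{-\alpha}=-r_\alpha,\qquad r_{\alpha+\gamma}(\sigma_\gamma x,y)=\sigma_\gamma'(x)\,r_\alpha(x,y).
\end{gather}
So applying $\sigma_\gamma$ at every second site replaces $\alpha$ by $\alpha+\gamma$, and applying it at all sites preserves (E). In both cases we call $U$ the \emph{normal form} of $u$.

Both normal forms are related to Toda lattices \cite{y06}. In case (V) we introduce an auxiliary constant $\alpha$. The \emph{Toda variables} $b_n=U_{2n}+U_{2n+1}-\alpha$ and $a_n=U_{2n+1}U_{2n+2}$ satisfy $\dot b_n=a_n-a_{n-1}$, $\dot a_n=a_n(b_{n+1}-b_n)$. In case (E) the Toda variables are the $U_{2n+1}$. Differentiating \eqref{ydkn} and using $f^2-\Delta(w)/4=r(w,x)r(w,y)/(x-y)^2$, one finds the elliptic Toda lattice (see also \cite{as})
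\[
\ddot U_n=\Big(\dot U_n^2-\frac{\Delta(U_n)}4\Big)\Big(\frac1{U_n-U_{n+2}}+\frac1{U_n-U_{n-2}}\Big)+\frac{\Delta'(U_n)}8 .
\]
Neither lattice contains $\alpha$. Their solutions are determined by $(a_0,b_0)$ and by $(U_{-1},U_1)$ respectively.

\subsection{Spectral problems of the YdKN equation}

Let $\K\supset\mathbb C$ be an algebraically closed field with a $\mathbb C$-linear derivation $D$, the time derivative, and let $\CC=\ker D$. A point defined over $\CC$ is called \emph{constant}, and $\alpha$ may be any constant point with the above restrictions. A solution $U_n\in\K$ is \emph{generic} if the $U_n$ are algebraically independent over $\CC$. Since (E) and (V) can be solved rationally for $U_{n\pm1}$, generic solutions correspond bijectively to differentially independent pairs $(U_0,U_1)$.

We write the Lax pairs in projective form,
\begin{gather}\label{lax}
w_{n+1}=L_n(w_n),\qquad Dw_n=A_n(w_n).
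\end{gather}
Here $L_n$ is a M\"obius map and $A_n$ is a quadratic vector field, that is, an element of $\mathfrak{sl}_2$. Both depend on a spectral parameter $\mu$. A prime will denote $\partial_w$.

In case (V) we take $E=\mathbb P^1$, $\Gamma$ trivial, $\zeta=\mu-\alpha$, and
\[
L_n(w)=\zeta(U_{n+1}-w)/w,\qquad A_n(w)=(\zeta+w)(U_{n+1}-w)-U_nw.
\]
The system \eqref{lax} is compatible: it expresses the Miura map $U_{n+1}=w_n(1+w_{n+1}/\zeta)$ from the equation $Dw_n=w_n(1+w_n/\zeta)(w_{n+1}-w_{n-1})$.

In case (E) we use the Jacobi form of (Q4) \cite{hiet,ahn},
\[
Q(x,y,w,\hat w;\alpha,\lambda)=p(xy+w\hat w)-q(xw+y\hat w)-s(x\hat w+yw)+pqs(1+xyw\hat w),
\]
where $p=S(\alpha)$, $q=S(\lambda)$, $s=S(\alpha-\lambda)$. It has the symmetries of the square and is consistent around a cube. Moreover
\begin{gather}\label{biq}
Q_wQ_{\hat w}-QQ_{w\hat w}=pqs\,r_\alpha(x,y),\qquad Q_xQ_{\hat w}-QQ_{x\hat w}=-pqs\,r_{\alpha-\lambda}(y,w).
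\end{gather}
The first identity is \cite[(2.11)]{ahn}, and the second follows from it by $(p,q,s)\to(-s,-p,q)$. Define $L_n$ by $Q(U_n,U_{n+1},w_n,w_{n+1};\alpha,\alpha-\mu)=0$. For fixed $U_n$ and $w_n$, one M\"obius map sends $U_{n\pm1}$ to $w_{n\pm1}$. By \eqref{biq} it sends the vector field $r_\mu(w_n,\cdot)$ to $r_\alpha(w_n,\cdot)$. Therefore
\begin{gather}\label{zig}
f_\alpha(w_{n+1},w_n,w_{n-1})=f_\mu(U_{n+1},w_n,U_{n-1}).
\end{gather}
The flow (E) is a symmetry of $Q=0$ \cite{ttx,lpsy}, so \eqref{lax} is compatible for $A_n(w)=\nu f_\mu(U_{n+1},w,U_{n-1})$.

An element $M\in\PGL(\K(E))$, or a vector field, is \emph{equivariant} if $M(\mu+\gamma)=\sigma_\gamma M(\mu)\sigma_\gamma^{-1}$ for all $\gamma\in\Gamma$. Near a point $\mu$, represent $M$ by a regular matrix which is nonzero at $\mu$. The \emph{type} $d_\mu(M)$ is the order of the zero of its determinant. If $d_\mu(M)>0$, the matrix has a kernel and an image at $\mu$, which are points of $\mathbb P^1$. Multiplying by the adjugate of $B$ shows that
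\begin{gather}\label{peel}
d_\mu(MB^{-1})=d_\mu(M)-1\quad\text{if $d_\mu(M)>0$, $d_\mu(B)=1$ and the kernels at $\mu$ coincide.}
\end{gather}

We fix two points $P,O\in E$, a local parameter $z$ at $P$, and the notation $U_n^-$ as follows.
\[
\begin{array}{c|c|c|c|c|c}
 &P&O&z&U_n^-&\text{kernel of $L_n$ at $O$}\\ \hline
\text{(E)}&\mu=0&\mu=\alpha&-S(\mu)/\nu&U_{n-1}&U_n\\
\text{(V)}&\mu=\infty&\mu=\alpha&1/\zeta&\infty&0
\end{array}
\]
The next properties are read off from the formulas. In case (E) one uses \eqref{half}, \eqref{biq} and the values $Q=p(x-\hat w)(y-w)$ at $P$ and $Q=p(x-w)(y-\hat w)$ at $O$.
\begin{itemize}\itemsep=0pt
\item[(a)] $L_n$ and $A_n$ are equivariant.
\item[(b)] $L_n$ has type one at $P$ and $O$, and type zero off $\Gamma P\cup\Gamma O$. At $P$ its kernel is $U_{n+1}$ and its image is $U_{n+1}^-$. At $O$ its image is the kernel of $L_{n+1}$, so that $d_O(L_{n+1}L_n)=0$.
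\item[(c)] $A_n$ is regular off $\Gamma P$. At $P$ the field $zA_n$ is regular and has the zeros $U_{n+1}$ and $U_n^-$, with derivative $-1$ at $U_{n+1}$.
\end{itemize}
Constant points off $\Gamma P\cup\Gamma O$ will be called \emph{ordinary}. In the rest of this section $U$ is generic.

\begin{lemma}\label{formal}
The recursion $w_{n+1}=L_n(w_n)$ has unique solutions $w_n^\pm\in\mathbb P^1(\K[[z]])$ with $w_n^+=U_{n+1}$ and $w_n^-=U_n^-$ at $z=0$. The coefficient of $z^j$ in $w_n^+$ is a rational function of $U_n,\dots,U_{n+j+1}$ which depends on $U_{n+j+1}$. The series $w_n^-$ involves only the $U_j$ with $j\le n$. Both series are transcendental over $\K(E)$. Finally, $w_n^+$ is the only solution of $Dw=A_n(w)$ in $U_{n+1}+z\K[[z]]$.
\end{lemma}

\begin{proof}
By (b), $L_n^{-1}$ maps $U_{n+2}+z\K[[z]]$ into $U_{n+1}+z\K[[z]]$, and its derivative there has order exactly one in $z$. Iterating gives $w_n^+$, with $w_n^+\equiv L_n^{-1}\cdots L_{n+j-1}^{-1}(U_{n+j+1})$ modulo $z^{j+1}$. Iterating the maps $L_n$ from the left gives $w_n^-$ in the same way.

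In both series the successive coefficients bring in new variables, so they generate a field of infinite transcendence degree. A series algebraic over $\K(E)$ cannot have this property. Indeed, it is killed by every derivation of $\K$ that kills the finitely many elements of $\K$ occurring in its equation.

By compatibility, $e_n=Dw_n^+-A_n(w_n^+)$ satisfies $e_n=(L_n^{-1})'(w_{n+1}^+)e_{n+1}$. All the $e_n$ have order at least $-1$, so they vanish. The difference $e$ of two solutions in $U_{n+1}+z\K[[z]]$ satisfies $De=(-1/z+O(1))e$ by (c), hence $e=0$.
\end{proof}

\begin{lemma}\label{noalg}
If $\mu_0$ is ordinary, no solution $y\in\mathbb P^1(\K)$ of $Dy=A_0(y)|_{\mu=\mu_0}$ is algebraic over the field $\CC(U)$ generated by all the $U_n$.
\end{lemma}

\begin{proof}
The field $A_0|_{\mu=\mu_0}$ has no constant zero on $\mathbb P^1$. So an algebraic solution depends on some variables $U_a,\dots,U_b$, with $a\le b$ the extreme indices. Then $Dy$ depends on $U_{a-1}$ and $U_{b+1}$, and both must occur in $A_0$. This is impossible in case (V).

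In case (E) it forces $y=W(U_0)$ and $W'(x)r_\alpha(x,\cdot)=r_{\mu_0}(W(x),\cdot)$. Only finitely many constants occur here, so we may regard them as complex numbers. Comparing discriminants gives $W(S(\eta))=S(\eta+\gamma)$ for some $\gamma\in E$. Comparing roots gives $\{\gamma+\mu_0,\gamma-\mu_0\}=\{\alpha,-\alpha\}$, so $\gamma\in\Gamma$ and $W=\sigma_\gamma$. Now \eqref{half} yields $r_\alpha=r_{\mu_0+\gamma}$, and thus $\mu_0+\gamma=\alpha$. This contradicts the choice of $\mu_0$.
\end{proof}

\section{Gauge transformations of the spectral problems}\label{s3}

Let $U$ and $V$ be generic solutions, both of (V) or both of (E) with the same $\kappa$, $\nu$. Their parameters $\alpha$, $\tilde\alpha$ may differ. A tilde will mark the objects built from $V$. A \emph{gauge transformation} from $U$ to $V$ is an equivariant $M\in\PGL(\K(E))$ such that $M(w_0^+)=\tilde w_0^+$. There are three elementary kinds.

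\emph{Shifts.} The maps $L_0$ and $L_{-1}^{-1}$ are gauge transformations from $U_n$ to $U_{n+1}$ and to $U_{n-1}$.

\emph{ABS steps.} Let $y_n$ solve \eqref{lax} at an ordinary point $\mu_0$. In case (E) put $\hat U_n=y_n$ and $\beta=\alpha-\mu_0$, so that $U$ and $\hat U$ are neighbouring rows of (Q4). Define $B_n\colon w\mapsto\hat w$ by $Q(U_n,y_n,w,\hat w;\beta,\alpha-\mu)=0$. In case (V) put $\zeta_0=\mu_0-\alpha$ and take the Darboux transformation
\[
U_{n+1}=y_n\Big(1+\frac{y_{n+1}}{\zeta_0}\Big),\qquad \hat U_{n+1}=y_{n+1}\Big(1+\frac{y_n}{\zeta_0}\Big),\qquad B_n(w)=\frac{\zeta(\zeta_0+y_n)(w-y_n)}{\zeta y_n-\zeta_0w}.
\]
This is the image of (H1), $(u_n-\hat u_{n+1})(u_{n+1}-\hat u_n)=-1/\zeta_0$, under \eqref{miura} with $r=1$. The link is $y_n=-\zeta_0(u_n-\hat u_{n-1})/(u_n-u_{n-2})$.

In both cases $\hat U$ solves the same equation as $U$, and it is generic by Lemma~\ref{noalg}. We have $B_{n+1}L_n=\hat L_nB_n$, by consistency around the cube in case (E) and by substitution in case (V). The map $B_n$ is equivariant. It has type one at $\mu_0$, with kernel $y_n$, and type one at $O$, with the same kernel as $L_n$. Off these two orbits its type is zero. At $P$ it sends $U_{n+1}$ to $\hat U_{n+1}$. Hence $B_0$ is a gauge transformation, by Lemma~\ref{formal}.

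\emph{Toda steps.} A Toda step replaces $U$ by a generic solution $\hat U$ with the same Toda variables and a possibly different $\alpha$. Let $\mu_0\notin\Gamma P$ be constant and let $Dy=A_0(y)|_{\mu=\mu_0}$. We construct a Toda step with $\hat\alpha=\mu_0$ whose gauge transformation is independent of $\mu$ and sends $y$ to the kernel of $\hat L_0$ at $\mu_0$.

In case (V) take $\hat U_0=U_0+y+\zeta_0$ and $\hat U_1=U_1-y$. Then $\hat U_0+\hat U_1-\mu_0=b_0$ and $D\hat U_1+\hat U_0\hat U_1=a_0$. The pair $(a_0,b_0)$ is differentially independent, because $U_0$ and $U_1$ are differentially algebraic over it. So the new pair is differentially independent too. The map $w\mapsto w-y$ transforms $Dw=A_0(w)$ into $Dw=\hat A_0(w)$, so it is a gauge transformation by Lemma~\ref{formal}.

In case (E) take $\hat U_0=y$ and $\hat U_1=U_1$. Here $y$ is not constant, and $r_{\mu_0}(y,U_1)\ne0$, since otherwise $y$, $Dy$ and $DU_1$ would be algebraic over $\CC(U_1)$. Thus $U_{-1}$ is a rational function of $y$, $Dy$ and $U_1$. As before, the new pair is differentially independent. Moreover $\hat U_{-1}=U_{-1}$ and $\hat A_0=A_0$, so the gauge transformation is the identity. If $\mu_0$ is ordinary, \eqref{zig} shows that $\hat U$ is the zigzag $\dots,U_{-1},y_0,U_1,y_2,\dots$ in a strip of (Q4).

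\begin{lemma}\label{sing}
Let $M$ be a gauge transformation from $U$ to $V$.
\begin{itemize}\itemsep=0pt
\item[\rm(i)] If $d_P(M)>0$, the kernel at $P$ is $U_1$ or $U_0^-$. If $d_{\mu_0}(M)>0$ and $\mu_0\notin\Gamma P$, then $\mu_0$ is constant and the kernel $y$ solves $Dy=A_0(y)|_{\mu=\mu_0}$.
\item[\rm(ii)] If $\sum_{\mu\in E/\Gamma}d_\mu(M)\le1$, then $M$ is independent of $\mu$. In case {\rm(E)}, $M$ is then one of the maps $\sigma_\gamma$ and $V_{\pm1}=M(U_{\pm1})$. In case {\rm(V)}, $M(w)=w-U_1+V_1$ and the Toda variables of $U$ and $V$ coincide.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply $D$ to $M(w_0^+)=\tilde w_0^+$. Since $w_0^+$ is transcendental, we get the matrix identity
\begin{gather}\label{DM}
DM=\tilde A_0M-MA_0+hM
\end{gather}
with a scalar $h$. Take $M$ regular and nonzero at the point considered. At $P$, the function $h$ has at most a simple pole, and the residue of \eqref{DM} shows that the kernel is an eigenline of $zA_0$. Now use (c). At $\mu_0\notin\Gamma P$ the function $h$ is regular and $D\det M=2h\det M$. So the zero $\mu_0$ of $\det M$ is constant. Evaluating \eqref{DM} at $\mu_0$ on a kernel vector gives the equation for $y$.

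(ii) The entries of $M$ are sections without common zeros of a line bundle of some degree $e$, and $\det M$ has $2e$ zeros. In case (V) the sum in question equals $2e$. In case (E) it equals $e/2$. Expand $M$ in the basis of the four matrices $\sigma_\gamma$. By equivariance the ratios of the coefficients change at most by signs under $\Gamma$. So the zero divisor of a nonzero coefficient is $\Gamma$-invariant, and $4$ divides $e$. In both cases the sum is even, hence $e=0$.

By \eqref{DM} and (c), $M$ sends $U_1$, $U_0^-$ to $V_1$, $V_0^-$. In case (E) it commutes with all the $\sigma_\gamma$, so it is one of them. In case (V), $M(w)-V_1=c(w-U_1)$. The variable $W=w-U_1$ satisfies $DW=-W^2-(\mu+b_0)W-a_0$. Therefore $c=1$, $\tilde b_0=b_0$ and $\tilde a_0=a_0$.
\end{proof}

To single out the chains of ABS steps we need one more notion. Let $[M]$ be the class of $M$ modulo left multiplication by elements of type zero at $O$. These classes are vertices of a tree, the tree of lattice classes \cite[Chapter~II, \S1]{serre}, in which the distance from $[M]$ to $[B]$ is $d_O(MB^{-1})$. We call a gauge transformation $M$ \emph{aligned} if $\tilde\alpha\in\alpha+\Gamma$ and the edges $\{[1],[L_0]\}$ and $\{[M],[\tilde L_0M]\}$ coincide. Products and inverses of aligned transformations are aligned. Shifts are aligned by (b), and ABS steps are aligned because $[B_n]=[L_n]$.

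\begin{proposition}\label{fact}
Let $M$ be a gauge transformation from $U$ to $V$.
\begin{itemize}\itemsep=0pt
\item[\rm(i)] $V$ is obtained from $U$ by finitely many Toda steps and shifts, followed in case {\rm(E)} by a map $\sigma_\gamma$.
\item[\rm(ii)] Suppose $M$ is aligned, and let $N$ be the sum of $d_\mu(M)$ over the ordinary points modulo $\Gamma$. Then $N$ ABS steps lead from $U$ to a solution $U^{(N)}$ such that, for some integer $m$, $V_n=U^{(N)}_{n+m}$ in case {\rm(V)} and $V_n=\sigma_{\delta+n\gamma}U^{(N)}_{n+m}$ in case {\rm(E)}. Here $\gamma=\tilde\alpha-\alpha$ and $\delta\in\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Suppose $d_{\mu_0}(M)>0$ with $\mu_0\notin\Gamma P$. By Lemma~\ref{sing}(i) its kernel defines a Toda step, after which $M$ and $L_0$ have the same kernel at $\mu_0$. By \eqref{peel} a shift now lowers $d_{\mu_0}$. It changes no other type except on $\Gamma P$. Repeating, we make the type zero off $\Gamma P$. Next, by Lemma~\ref{sing}(i) and (b), a sequence of shifts makes $d_P$ zero, and it leaves $d_O\le1$. Lemma~\ref{sing}(ii) finishes the proof.

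(ii) Remove the singularities at the ordinary points by the ABS steps defined by the kernels, and then the singularity at $P$ by shifts. Denote the resulting solution again by $U$. The remaining $M$ is aligned, so $d_O(M)\le1$ and Lemma~\ref{sing}(ii) applies. Alignment now means that $M$ sends the kernel of $L_0$ at $O$ to that of $\tilde L_0$. In case (V) this reads $M(0)=0$, so $V_1=U_1$ and $V_0=U_0$. In case (E) the second kernel is $\sigma_\gamma V_0$ by equivariance, so $V_0=\sigma_\gamma M(U_0)$ and $V_1=M(U_1)$. These two values determine the solution $V$.
\end{proof}

\section{B\"acklund transformations of the YdKN equation}\label{s4}

We work locally, with germs of meromorphic functions. Each function depends on finitely many of the independent variables, which are $t$, the $u_n$ and possibly some others. The total time derivative $D$ is a vector field with $Dt=1$ which acts on the $u_n$ by the first equation.

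A \emph{B\"acklund transformation of order $k$} is a sequence of functions $v_n$ which solves a second YdKN equation and satisfies, for all $n\in\mathbb Z$,
\begin{gather}\label{bt}
v_n=\varphi_n(t;u_{n-k},\dots,u_n;v_{n-k},\dots,v_{n-1}),\qquad \partial\varphi_n/\partial u_n\ne0,
\end{gather}
with arbitrary analytic functions $\varphi_n$. It is \emph{autonomous} if the shift $u_n\to u_{n+1}$, $v_n\to v_{n+1}$ is an automorphism of the field $\mathbb C(u,v)$. This holds in the usual setting, where the shift acts on the functions of the dynamical variables. In that setting any relation between finitely many $u_i$ and $v_j$ which is solvable for its last $u_i$ and its last $v_j$ takes the form \eqref{bt} after renumbering the $v_j$.

Let $U$, $V$ be the normal forms of $u$, $v$. When the two discriminants are elliptic and M\"obius equivalent, we choose the same $\kappa$ and $\nu$ for both.

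\begin{theorem}\label{t1}
Two YdKN equations are connected by a B\"acklund transformation if and only if both are degenerate, or both are elliptic with M\"obius equivalent discriminants. For every B\"acklund transformation, $V$ is obtained from $U$ by finitely many Toda steps and shifts, followed in the elliptic case by a map $\sigma_\gamma$.
\end{theorem}

\begin{theorem}\label{t2}
Consider an autonomous B\"acklund transformation of order $k$.
\begin{itemize}\itemsep=0pt
\item[\rm(i)] If one of the equations is elliptic, then $\tilde\alpha=\alpha+\gamma$ with $\gamma\in\Gamma$. There are $N\le k$, solutions $U=U^{(0)},\dots,U^{(N)}$ of {\rm(E)} and $\delta\in\Gamma$ such that
\[
Q\big(U^{(j-1)}_n,U^{(j-1)}_{n+1},U^{(j)}_n,U^{(j)}_{n+1};\alpha,\beta_j\big)=0,\qquad V_n=\sigma_{\delta+n\gamma}U^{(N)}_n .
\]
The $\beta_j$ do not depend on $n$ and satisfy $D\beta_j=0$, so they are complex numbers or first integrals. If they are complex numbers, then $\gamma=0$.
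\item[\rm(ii)] If each of the two equations has $\deg r\le2$ or is {\rm(V)}, then $V$ is obtained from $U$ by finitely many ABS steps, that is, by Darboux transformations.
\end{itemize}
\end{theorem}

The proofs occupy the rest of this section.

\subsection{Variations of a B\"acklund transformation}

Let $\K$ be the algebraic closure of our field of functions, and let $d$ be the differential at fixed $t$. It commutes with $D$. For $I\subset\mathbb Z$ let $\Omega_I$ be the span of the $du_n$, $dv_n$ with $n\in I$, and let $\Omega=\Omega_{\mathbb Z}$. We replace $\K$ by its subfield $\{x:dx\in\Omega\}$. This subfield is algebraically closed and $D$-stable, and it contains the derivatives of the $\varphi_n$. In case (V) we start with $\alpha=0$.

\begin{lemma}\label{filt}
Each of $du_n$, $dv_n$, $dU_n$, $dV_n$ is a basis of $\Omega_{\le n}/\Omega_{<n}$. If $c\in\CC$, then $dc\in\Omega_{\le n}$ for all $n$.
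\end{lemma}

\begin{proof}
By \eqref{bt} and \eqref{miura} the four classes are nonzero multiples of one another, and they span the quotient. By \eqref{ydkn}, $D\Omega_{<n}\subset\Omega_{\le n}$, and $D\,du_n$ is a nonzero multiple of $du_{n+1}$ modulo $\Omega_{\le n}$. If $du_n\in\Omega_{<n}$, then $\Omega_{<n}$ is $D$-stable and so contains every $du_j$. But by \eqref{bt} it has dimension at most $k$ modulo the span of the $du_j$, $j<n$. This contradiction proves the first claim. If $dc\in\Omega_{\le n}\setminus\Omega_{<n}$, then $D\,dc\notin\Omega_{\le n}$, so $Dc\ne0$.
\end{proof}

Let $\V_n$ be the space of linear forms on $\Omega$ vanishing on $\Omega_{\le n}$. The elements of $\V=\bigcup_n\V_n$ will be called \emph{variations}. A variation $\xi$ acts on $\K$ as the derivation $\xi(x)=\xi(dx)$, and on series coefficientwise. By Lemma~\ref{filt} it kills $\CC$. Each of the sequences $\xi(u_n)$, $\xi(v_n)$, $\xi(U_n)$, $\xi(V_n)$ identifies $\V$ with the space of sequences vanishing for $n\ll0$. In particular $U$ and $V$ are generic. The linearizations of both equations are given by one operator on $\V$, namely $\nabla\xi=D\circ\xi-\xi\circ D$.

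Define $G_0=1$, $G_{n+1}=L_nG_n$ and $\pi_n=G_n'(w_0^+)$. The series $\pi_n$ has order $-n$ in $z$. By Lemma~\ref{formal}, $\xi\mapsto\xi(w_n^+)$ is a bijection from $\V_n$ to $\K[[z]]$. For $\xi\in\V_{n+1}$ we have $\xi(w_{n+1}^+)=L_n'(w_n^+)\xi(w_n^+)$. Hence
\[
\theta(\xi)=\xi(w_n^+)/\pi_n,\qquad \xi\in\V_n,
\]
defines an isomorphism $\theta\colon\V\to\K((z))$ with $\theta(\V_n)=z^n\K[[z]]$. Compatibility of \eqref{lax} gives $D\log\pi_n=A_n'(w_n^+)-A_0'(w_0^+)$. Applying $\xi\in\V_{n+1}$ to $Dw_n^+=A_n(w_n^+)$, we obtain
\begin{gather}\label{nabla}
\theta(\nabla\xi)=\big(D-A_0'(w_0^+)\big)\theta(\xi),\qquad -A_0'(w_0^+)=1/z+O(1).
\end{gather}

Let $\mathbb L\subset\K((z))$ be the field of series killed by some $\V_n$. It contains $\K(E)$, $\CC((z))$ and $w_0^-$. It is algebraically closed in $\K((z))$ and does not contain $w_0^+$. Thus
\begin{gather}\label{trans}
w_0^+\ \text{is transcendental over}\ \mathbb L.
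\end{gather}

The coordinate $\omega_n=(w-w_n^+)(w_n^+-w_n^-)/(w-w_n^-)$ is related to $w$ by an element of $\PGL(\K[[z]])$, and $G_n$ becomes $\omega_n=\pi_n\omega_0$. Write a quadratic vector field as $X=(X^{(0)}+X^{(1)}\omega_0+X^{(2)}\omega_0^2)\partial_{\omega_0}$. Then
\begin{gather}\label{comp}
X^{(0)}=X(w_0^+),\qquad X^{(1)}=X'(w_0^+)-\frac{2X(w_0^+)}{w_0^+-w_0^-}.
\end{gather}
The components of $(G_n)_*X$ in the coordinate $\omega_n$ are $\pi_nX^{(0)}$, $X^{(1)}$, $X^{(2)}/\pi_n$. The Killing form is, up to a factor, $\langle Z,X\rangle=Z^{(1)}X^{(1)}-2Z^{(0)}X^{(2)}-2Z^{(2)}X^{(0)}$.

Let $\F$ be the space of variations with $\xi(U_n)=0$ for all but finitely many $n$. To $\xi\in\F$ we attach the vector field
\[
X_\xi=-\sum_n(G_n^{-1})_*\big(L_n^{-1}\xi(L_n)\big).
\]
It is rational on $E$, equivariant, and regular off $\Gamma P\cup\Gamma O$. Suppose that $\xi(U_n)=0$ unless $a<n<b$. The map $H=G_aG_b^{-1}$ sends $w_b^+$ to $w_a^+$ with derivative $\pi_a/\pi_b$, and $\xi(H)=((G_a)_*X_\xi)\circ H$. Since $\xi(w_b^+)=0$, it follows that
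\begin{gather}\label{var}
\theta(\xi)=X_\xi(w_0^+),\qquad \xi\Big(\log\frac{\pi_a}{\pi_b}\Big)=X_\xi^{(1)}+\frac{2\pi_aX_\xi^{(0)}}{w_a^+-w_a^-}.
\end{gather}

At either of the points $P$, $O$, let $\g_n$ be the space of formal fields $X$ for which $(G_n)_*X$ is regular. Locally $L_n=g\,\mathrm{diag}(1,\epsilon)\,g_1$, where $\epsilon$ is a local parameter and $g$, $g_1$ are regular and invertible. This shows that
\begin{gather}\label{latt}
\dim(\g_n+\g_{n\pm1})/\g_n=1,\qquad X_\xi\in\g_a+\dots+\g_b .
\end{gather}
At $O$ we have $\g_{n+2}=\g_n$.

Let $\F_\ell$ be the $\ell$-dimensional space of variations with $\xi(U_n)=0$ for $n\notin[1,\ell]$. For $\xi\in\F_\ell$, \eqref{latt} gives
\begin{gather}\label{poles}
\operatorname{ord}_OX_\xi\ge-1,\qquad X_\xi^{(0)},\ X_\xi^{(1)},\ z^{\ell+1}X_\xi^{(2)}\in\K[[z]].
\end{gather}
Finally, let $\G_\ell$ be the space of variations with $\xi(u_n)=\xi(v_n)=0$ for $n\notin[1,\ell]$. If $\xi(u_n)$ is supported in $[1,\ell]$, then by \eqref{bt} the $k$ conditions $\xi(v_{\ell+1})=\dots=\xi(v_{\ell+k})=0$ put $\xi$ in $\G_\ell$. Therefore
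\begin{gather}\label{joint}
\dim\G_\ell\ge\ell-k,\qquad \G_\ell\subset\F_{\ell+3}\cap\tilde\F_{\ell+3}.
\end{gather}

\subsection{Recursion operators}

Call a sequence $x_n\in\K$ \emph{local} if $dx_n\in\Omega_{[n-c,n+c]}$ for some $c$ and all $n$. A $\K$-linear operator $R$ on $\V$ has \emph{order} $\ge e$ if $R\V_n\subset\V_{n+e}$ for all $n$. It then has the form $(R\xi)(u_n)=\sum_{j\ge e}R_{n,j}\xi(u_{n-j})$. We call $R$ \emph{local} if each diagonal $n\mapsto R_{n,j}$ is local.

Replacing $u$ by $v$, $U$ or $V$ gives the same notion, because the transition matrices are triangular, with local diagonals and a nowhere vanishing main diagonal. Similarly, by Lemma~\ref{formal}, an operator of order $\ge0$ is local if and only if each matrix entry of the operator it induces on $\K[[z]]$ through $\xi\mapsto\xi(w_n^+)$ is a local sequence in $n$. We identify $\V$ with $\K((z))$ by $\theta$. Multiplication by $z$ is then local, and so is its inverse.

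\begin{proposition}\label{rec}
A local operator commuting with $\nabla$ is multiplication by an element of $\CC((z))$.
\end{proposition}

\begin{proof}
For $R$ of order $\ge e$ write $Rz^n=x_nz^{n+e}+\cdots$, and call $x_n$ the symbol. It is a local sequence if $R$ is local. By \eqref{nabla}, $[\nabla,R]$ has order $\ge e-1$ and symbol $x_n-x_{n-1}$. Let $\K_0$ be the $D$-stable field of those $x$ for which the constant sequence $x$ is local.

If $R$ is local and commutes with $\nabla$, its symbol is therefore some $x\in\K_0$. If $Dx=0$, we subtract $xz^e$ and repeat. Either this proves the claim, or after multiplying by a power of $z$ we reach an $R$ of order $\ge0$ with $Dx\ne0$. We show in three steps that the latter is impossible.

\emph{Step 1.} Let $\mathcal A$ be the ring of local operators generated by $\K_0$, $z^{\pm1}$ and $R$. For a fixed element of $\mathcal A$, the orders of its iterated commutators with $\nabla$ are bounded below, by the Leibniz rule. So some iterated difference of its symbol vanishes. The symbol is thus a polynomial in $n$, and its coefficients lie in $\K_0$ because it is local.

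\emph{Step 2.} The operator $R-x$ has order $\ge1$, and $[\nabla,R-x]=-Dx$. Hence $-(Dx)^{-1}z^{-1}(R-x)$ has symbol $n+c$ with $c\in\K_0$. So $\mathcal A$ contains an operator $Y$ of order $\ge0$ with symbol $n$.

Suppose that $[Y,z]-z$ has order $\ge j+1$, as it does for $j=1$. By Step~1 its symbol can be written as $h(n+1)-h(n)$ with $h\in\K_0[n]$. Replacing $Y$ by $Y-z^jh(Y)$ raises the order of $[Y,z]-z$. In the limit we get a local operator $Y$ with $[Y,z]=z$. Hence $Y=z\partial_z+g$ with $g\in\K[[z]]$. Through $\xi\mapsto\xi(w_n^+)$ it induces $z\partial_z+g_n$, where $g_n=g-z\partial_z\log\pi_n$. So every Taylor coefficient of $g_n$ is a local sequence.

\emph{Step 3.} By \eqref{joint} there is a nonzero $\xi\in\G_{k+1}$. By locality, each coefficient of $\xi(g_n)$ vanishes for large $|n|$. We have $g_b-g_a=z\partial_z\log(\pi_a/\pi_b)$. Let $a\to-\infty$ and $b\to+\infty$ in \eqref{var}. Since $\pi_a\to0$, we obtain $\partial_zX_\xi^{(1)}=0$, that is, $X_\xi^{(1)}=c\in\K$. By \eqref{comp}, the identity
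\[
(w-w_0^-)\big(X_\xi'(w)-c\big)=2X_\xi(w)
\]
holds for $w=w_0^+$. By \eqref{trans} it holds for all $w$, and so $X_\xi(w_0^-)=0$. Since $w_0^-$ is transcendental over $\K(E)$, we get $X_\xi=0$. Then $\theta(\xi)=0$, a contradiction.
\end{proof}

\subsection{B\"acklund transformations as gauge transformations}

\begin{proposition}\label{gauge}
Two equations connected by a B\"acklund transformation are both degenerate, or both elliptic with M\"obius equivalent discriminants. There is a gauge transformation $M$ from $U$ to $V$, for a suitable $\tilde\alpha\in\CC$ in case {\rm(V)}. It satisfies $M_*X_\xi=\tilde X_\xi$ for all $\xi\in\F\cap\tilde\F$.
\end{proposition}

\begin{proof}
The second equation gives an isomorphism $\tilde\theta\colon\V\to\K((\tilde z))$. Multiplication by $\tilde z$ is a local operator commuting with $\nabla$. By Proposition~\ref{rec} it is multiplication by a series $\tilde z(z)\in\CC[[z]]$ of order one. We use this series to identify $\K((\tilde z))$ with $\K((z))$. Then $\tilde\theta=\chi\theta$ for a unit $\chi\in\K[[z]]$, and \eqref{nabla} gives $1/\tilde z=1/z+O(1)$.

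\emph{The spectral curves.} Let $\rho\in\mathbb C(\tilde E/\tilde\Gamma)$. By \eqref{poles}, the fields $\tilde X_\xi$ and $\rho\tilde X_\xi$ with $\xi\in\tilde\F_\ell$ have poles bounded independently of $\ell$, except for $\ell$ further coefficients of the component $(2)$ at $\tilde P$. So together they span a space of dimension at most $\ell+\mathrm{const}$. Hence the $\xi\in\tilde\F_\ell$ with $\rho\xi\in\tilde\F_\ell$ form a subspace of bounded codimension.

By \eqref{joint}, for large $\ell$ there is a nonzero $\xi\in\G_\ell$ with $\rho\xi\in\G_\ell$. Then $\rho X_\xi(w_0^+)=X_{\rho\xi}(w_0^+)$, and \eqref{trans} gives $\rho X_\xi=X_{\rho\xi}$. Both fields $X_\xi$, $X_{\rho\xi}$ are rational and equivariant, so $\rho\in\K(E/\Gamma)$. Exchanging the roles of $u$ and $v$, we conclude that $\K(E/\Gamma)=\K(\tilde E/\tilde\Gamma)$ inside $\K((z))$.

In particular the two curves have the same genus. In case (V) it follows that $\tilde\zeta=\zeta-\tilde\alpha$ for some $\tilde\alpha\in\CC$. In case (E) the isomorphism sends $P$ to $\tilde P$ and preserves the holomorphic differential equal to $dz$ at $P$. So the two period lattices coincide. Doubling them, we see that the curves $y^2=\Delta(x)$ and $y^2=\tilde\Delta(x)$, with the differentials $dx/y$, are isomorphic. After a translation matching two branch points, the isomorphism descends to a M\"obius map taking $\Delta\partial_x^2$ to $\tilde\Delta\partial_x^2$. We may therefore assume from the start that $\tilde\kappa=\kappa$ and $\tilde\nu=\nu$. An automorphism of $E/\Gamma$ fixing $P$ with derivative one is the identity, so $\tilde z=z$.

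\emph{The map $M$.} The fields $X_\xi$ with $\xi\in\bigcup_\ell\G_\ell$ span $\mathfrak{sl}_2$ over $\K(E)$. Otherwise they would be orthogonal to a rational field $Z\ne0$. Since $Z^{(0)}=Z(w_0^+)\ne0$, \eqref{poles} would bound the pole of $X_\xi^{(2)}$ independently of $\ell$, contradicting \eqref{joint}. The same holds for the $\tilde X_\xi$.

The relation $\tilde X_\xi(\tilde w_0^+)=\chi X_\xi(w_0^+)$ now shows that the $\K(E)$-span of $1,\tilde w_0^+,(\tilde w_0^+)^2$ is $\chi$ times the span of $1,w_0^+,(w_0^+)^2$. So $w_0^+$ and $\tilde w_0^+$ generate the same field over $\K(E)$, and $\tilde w_0^+=M(w_0^+)$ with $M\in\PGL(\K(E))$. Applying a nonzero $\xi\in\V_n$ with large $n$ gives $\chi=M'(w_0^+)$. Therefore $M_*X_\xi=\tilde X_\xi$ on $\F\cap\tilde\F$. These fields are equivariant and span $\mathfrak{sl}_2$, so $M$ is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
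By Propositions~\ref{gauge} and~\ref{fact}(i), only the existence of a transformation remains to be shown. For two degenerate equations take $U_n=V_n$. It is consistent, since the map \eqref{miura} leaves three values of the solution free, and it has the form \eqref{bt} with $k=3$. For two equations (E) take the Toda step defined by a new variable $v_0$ with $Dv_0=\nu f_{\tilde\alpha}(u_1,v_0,u_{-1})$. It has order two: $v_n=u_n$ for odd $n$, and $f_{\tilde\alpha}(v_n,u_{n-1},v_{n-2})=f_\alpha(u_n,u_{n-1},u_{n-2})$ for even $n$.
\end{proof}

\subsection{Autonomous transformations}

The bound $N\le k$ rests on the following lemma.

\begin{lemma}\label{jets}
In case {\rm(E)}, fix finitely many ordinary points, distinct modulo $\Gamma$. The fields $X_\xi$, $\xi\in\F$, realize all jets of any given order at these points.
\end{lemma}

\begin{proof}
It suffices to work over $\CC(U)$, with the variations $\partial/\partial U_n$. Let $J$ be the space of jets and $I\subset J$ the image of their span. By \eqref{nabla} and \eqref{var}, $X_{\nabla\xi}=DX_\xi+A_0X_\xi'-A_0'X_\xi$. This operator acts on $J$ and preserves $I$.

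The filtration of $J$ by order of vanishing has three-dimensional quotients, and these are irreducible. Indeed, the orthogonal complement of an invariant plane is an invariant line, and the zeros of a field spanning an invariant line would solve the Riccati equation of Lemma~\ref{noalg}. So $\dim J/I$ is divisible by three. We show that it is at most two.

For $a\le0<b$ let $\mathcal B_{a,b}$ be the space of equivariant fields which are regular off $\Gamma P\cup\Gamma O$ and lie in $\g_a+\dots+\g_b$ at $P$ and at $O$. An equivariant field without poles is zero, so $\dim\mathcal B_{a,b}\le b-a+1$ by \eqref{latt}. This space contains $b-a-1$ independent fields $X_\xi$. Hence the $X_\xi$ have codimension at most two in $\mathcal B=\bigcup\mathcal B_{a,b}$. It remains to prove that $\mathcal B$ maps onto $J$.

Any equivariant system of polar parts belongs to an equivariant field on $E$, since the residues along each $\Gamma$-orbit sum to zero. So a linear form on $J$ can be written as $X\mapsto\sum\operatorname{Res}\langle Z,X\rangle\,d\mu$, summed over the chosen points, where $Z$ is equivariant and has poles only on their orbits. Suppose this form vanishes on $\mathcal B$. For $n\ge1$, the space $\mathcal B$ contains a field which is regular off $\Gamma P$ and has the same polar part at $P$ as $z^{-n}\omega_0^2\partial_{\omega_0}$. The residue theorem gives $\operatorname{Res}_Pz^{-n}Z^{(0)}d\mu=0$ for all $n\ge1$. Thus $Z(w_0^+)=0$ and $Z=0$.
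\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Extend the shift of $\mathbb C(u,v)$ to a field automorphism $T$ of $\K$, acting coefficientwise on $\K(E)$ and $\K((z))$. Under our hypotheses $TU_n=U_{n+1}$ and $TV_n=V_{n+1}$. Let $M$ be given by Proposition~\ref{gauge}.

In case (V) we first check that $T\tilde\alpha=\tilde\alpha$. Applying $T$ to $\tilde w_0^+=M(w_0^+)$ and using \eqref{lax} shows that the series $\tilde w_0^+$, taken at $\tilde\zeta=\zeta-T\tilde\alpha$, is also a M\"obius image of $w_0^+$ over $\K(E)$. So for $\xi\in\V_n$ with $n$ large, $\tilde\theta(\xi)$ taken at $\tilde\zeta=\zeta-T\tilde\alpha$ is a fixed multiple of $\theta(\xi)$. Replacing $\xi$ by $\tilde z\xi$ divides the first series by $\zeta-T\tilde\alpha$ and the second by $\zeta-\tilde\alpha$. Hence $T\tilde\alpha=\tilde\alpha$.

In both cases we now have $Tw_n^+=w_{n+1}^+$ and $T\tilde w_n^+=\tilde w_{n+1}^+$, so that
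\begin{gather}\label{TM}
TM=\tilde L_0ML_0^{-1}.
\end{gather}
Since $T$ fixes $O$, it preserves $d_O$. Multiplication by $L_0^{-1}$ changes the parity of $d_O$, so $\tilde L_0$ has odd type at $O$. This means that $\tilde\alpha\in\alpha+\Gamma$.

Put $x_0=[1]$, $x_1=[L_0]$, $\tilde x_0=[M]$, $\tilde x_1=[\tilde L_0M]$. Applying $T$ to $M$ and to $\tilde L_0M$, and using (b), we find
\[
\operatorname{dist}(x_0,\tilde x_0)=\operatorname{dist}(x_1,\tilde x_1),\qquad \operatorname{dist}(x_0,\tilde x_1)=\operatorname{dist}(x_1,\tilde x_0).
\]
Two distinct edges of a tree have a unique closest pair of endpoints. So the two edges coincide, $M$ is aligned, and Proposition~\ref{fact}(ii) applies. For large $n$, the formulas of an ABS step show that $dU_n^{(j)}$ is a basis of $\Omega_{\le n}/\Omega_{<n}$, as is $dV_n$. Hence $m=0$. This proves (ii) and the factorization in (i).

Suppose that all the $\beta_j$ are complex numbers. Then $T$ fixes the singular points of $M$, and by \eqref{TM} it sends the kernel $y_0$ at such a point to $y_1$. By induction $TU_n^{(j)}=U_{n+1}^{(j)}$ for all $j$. Applying $T$ to the formula for $V_n$ gives $\gamma=0$.

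It remains to bound $N$ in case (E). As in \eqref{joint}, $\F\cap\tilde\F$ has codimension at most $k$ in $\F$. On this subspace $M_*X_\xi=\tilde X_\xi$ is regular at the ordinary points. Near a point of type $d$ we have $M=g\,\mathrm{diag}(1,\epsilon^d)\,g_1$, so regularity of $M_*X$ imposes $d$ independent linear conditions on the jet of a regular field $X$. By Lemma~\ref{jets},
\begin{gather}\label{count}
N\le\dim\F/(\F\cap\tilde\F)\le k.
\end{gather}
This completes the proof.
\end{proof}

\subsection{Transformations on an elementary square}

\begin{corollary}\label{cor}
Let $\mathcal E(u_n,u_{n+1},v_n,v_{n+1})=0$ be an autonomous B\"acklund transformation from an elliptic YdKN equation to a YdKN equation. Assume that $\mathcal E$ is analytic, that its four partial derivatives are nonzero, and that $v_0$ is a free variable. Then, after constant M\"obius changes of $u$ and $v$, the two equations coincide and the relation is $Q(u_n,u_{n+1},v_n,v_{n+1};\alpha,\beta)=0$ with a complex $\beta$. In particular it is a TTX equation.
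\end{corollary}

\begin{proof}
Here $k=1$, and $N\ne0$ because $v_0$ is free. By Theorem~\ref{t2} it suffices to show that $\CC=\mathbb C$.

Let $c\in\CC$. The relation can be solved in both directions, so Lemma~\ref{filt} and its mirror image give $dc\in\Omega_{\le n}\cap\Omega_{\ge n}$ for all $n$. Since $dv_n$ and the $du_j$ form a basis of $\Omega$, this means that $dc=a_ndu_n+b_ndv_n$. Suppose $dc\ne0$. Every variation kills $c$, so $b_n\ne0$ and $\xi(v_n)=-a_n\xi(u_n)/b_n$. Then $\F\subset\tilde\F$, and \eqref{count} gives $N=0$, a contradiction. Hence $dc=0$, and $Dc=0$ gives $c\in\mathbb C$.
\end{proof}

The elliptic hypothesis cannot be dropped. For $r=1$ and any analytic involution $\iota$, the relation $v_{n+1}-u_{n+1}=\iota(v_n-u_n)$ is a B\"acklund transformation, and in general it is not affine linear. It has $V=U$, in agreement with Theorem~\ref{t2}(ii).

\section{Concluding remarks}\label{s5}

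We have shown that the transformations found in \cite{lpsy} are the building blocks of all autonomous B\"acklund transformations of the YdKN equations associated with the ABS list. When a dependence on $n$ is allowed, one must add the passage to another solution with the same Toda variables. This changes the equivalence classes. In the elliptic case an autonomous transformation preserves $\alpha$ up to a half-period, while a general one preserves only the discriminant. The separation of the equation associated with (Q4) from the Volterra equation, known for explicit substitutions, holds for all transformations \eqref{bt}.

In the degenerate case our description is given in the Volterra variables, and the bound $N\le k$ and Corollary~\ref{cor} are proved only for elliptic equations. We have not listed the ways in which a given chain of Darboux transformations lifts through the Miura map \eqref{miura}. Such a list would give an explicit table of the degenerate transformations of each order.

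\end{document}
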